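\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\nonumber}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sig}{\mathfrak{s}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\tin}{t_{\mathrm{in}}}
\newcommand{\tout}{t_{\mathrm{out}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{How impossible is a measurement with a smeared particle detector?\\ Sharp non-perturbative bounds on superluminal signalling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spatially smeared Unruh-DeWitt detector can relay a signal between spacelike separated regions. De Ram\'on, Papageorgiou and Mart\'in-Mart\'inez showed that this effect is absent through third order in perturbation theory. We determine its size non-perturbatively. For finite-level detectors with energy scales $\Omega_i$ and light-crossing times $\ell_i$ in a globally hyperbolic spacetime, no probability of the receiver can change by more than $\sin\min(\sum_i\Omega_i\ell_i,\pi/2)$. This holds for all couplings, all initial states and all local operations of the sender and the receiver. The bound is optimal: an inertial two-level detector with coupling $\lambda\neq0$ attains it up to a relative error $O(\lambda^2)$. In particular, the worst-case signal does not vanish as $\lambda\to0$. At every nonzero coupling, an inertial detector is exactly causal if and only if its monopole moment is conserved. Finally, when the sender and the receiver are detectors too, we prove a state-independent bound of fourth order in the couplings, with no remainder term.
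\end{abstract}

\maketitle

\section{Introduction}

In relativistic quantum field theory (QFT), an operation can be localized in a bounded region and still violate causality. Sorkin~\cite{Sorkin} observed that an operation in a region A, lying partly in the future of C and partly in the past of B, may carry a message from C to B even when C and B are spacelike separated. Any model of local measurements has to be tested against these ``impossible measurements''.

The most widely used model is the Unruh-DeWitt (UDW) detector~\cite{Unruh,DeWitt}, a non-relativistic system coupled linearly to the field. The coupling is usually smeared in space, to remove ultraviolet divergences or to describe an atom of finite size. De Ram\'on, Papageorgiou and Mart\'in-Mart\'inez~\cite{dRPM} applied Sorkin's test to it. They proved that the scattering operators of causally orderable detectors factorize, so that two detectors never signal faster than light. They then showed that a smeared detector can nevertheless act as a superluminal repeater between two others, and that this effect vanishes through third order in the couplings. They concluded that weakly coupled or nearly pointlike detectors are safe.

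That analysis does not say how large the signal can be. The field is unbounded, so the vanishing of a few Dyson coefficients gives no estimate that is uniform in the state or in the operations of C and B. Nor does it identify the scale against which a detector must be small. We settle both points. For an inertial two-level detector with gap $\Omega$, light-crossing time $\ell\le\pi/(2\Omega)$ and coupling $\lambda\ne0$, the largest change $\cS_*$ that C can cause in a probability measured by B obeys
\begin{align}\label{headline}
(1-9\varepsilon)\sin\Omega\ell\;\le\;\cS_*\;\le\;\sin\Omega\ell ,
\end{align}
where $\varepsilon$ is an explicit multiple of $\lambda^2$. The upper bound extends to any number of finite-level detectors in curved spacetime.

The paper is organized as follows. Section~\ref{sec:review} reviews earlier work, and section~\ref{sec:model} defines the model and the signal. In section~\ref{sec:upper} we extend causal factorization to surfaces that pass through the detectors and deduce the upper bound. In section~\ref{sec:lower} we show that the bound is attained and characterize the inertial detectors that are exactly causal. Section~\ref{sec:weak} treats senders and receivers of limited strength. We conclude in section~\ref{sec:conclusions}. Three appendices contain the technical parts of the proofs.

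\section{Causality of measurements in QFT}\label{sec:review}

One line of work asks which operations are exactly causal. Criteria for ideal measurements and for local channels were given in~\cite{BJK,Jubb}. Measurements made with a relativistic probe field~\cite{FV} pass Sorkin's test~\cite{BFR}, although not every causal channel can be obtained in that way~\cite{MSN}.

The result of this kind closest to ours is that of Simmons, Papageorgiou, Christodoulou and Brukner~\cite{SPCB}. They show that impossible measurements are excluded by \emph{continuous additivity}, $S[\Lambda]=S[\Lambda^+]S[\Lambda^-]$, where $\Lambda^\pm$ are the parts of the coupling function on either side of a Cauchy surface. They verify this property for a pointer with no internal dynamics. The gapless case of our Theorem~\ref{thm:upper} is essentially their result. A detector with a gap is not continuously additive, and we will bound the defect.

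A second line of work estimates the violations in detector models. Signalling due to mode truncations, cutoffs or non-compact smearings is analyzed in~\cite{Benincasa,MM15,dRPM2}. The dependence of smeared models on the choice of time ordering is computed to leading order in~\cite{Broken}. These results and those of~\cite{dRPM} support the view that the violations are governed by the size of the detector and by its coupling~\cite{Perche,PF}. For Sorkin's scenario with a gapped finite-level detector, the evidence for this view has been perturbative. We know of no earlier bound that is uniform in the coupling and the state, and of no matching lower bound.

Our proofs use several known tools. The factorization argument adapts the appendix of~\cite{dRPM}. The passage from energy to distinguishability is the geometric quantum speed limit~\cite{MT,AA}. The commutator estimates are in the style of Lieb and Robinson~\cite{LR}. The lower bounds use Titchmarsh's convolution theorem~\cite{Titchmarsh}, the exact solution of the gapless model~\cite{Landulfo}, and the entangled states of quantum frequency metrology~\cite{Bollinger}.

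\section{The model and its signal}\label{sec:model}

We set $\hbar=c=1$. Consider a globally hyperbolic spacetime with a smooth time function $\tau$ whose level sets $\Sigma_t$ are spacelike Cauchy surfaces. Let $\phi$ be a real Klein-Gordon field in the Fock representation of a quasifree state $|0\rangle$. For a real bounded Borel function $\Lambda$ of compact support, put
\begin{align}
\phi_t(\Lambda)=\int\dd V\,\delta(\tau(\mathsf x)-t)\,\Lambda(\mathsf x)\phi(\mathsf x).
\end{align}
We assume that, for $\Lambda$ supported in any fixed compact set,
\begin{align}\label{L2}
\langle0|\phi_t(\Lambda)^2|0\rangle\le \mathrm{const}\int\dd V\,\delta(\tau-t)\,\Lambda^2 .
\end{align}
By Schur's test, this holds in four dimensions whenever the equal-time two-point function is locally $O(r^{-2})$, as it is for the Minkowski vacuum. The constant enters none of our results.

The mediator A consists of $N$ detectors. Detector $i$ has a finite-dimensional Hilbert space, a free Hamiltonian $H_i$, a self-adjoint monopole moment $\mu_i$, a coupling $\lambda_i$, and a real smooth smearing $\Lambda_i$ of compact support. We keep the field in the interaction picture and the detectors in the Schr\"odinger picture. The evolution $V(t,s)$ is then generated by\footnote{If the proper time of detector $i$ is a function $\tau_i(t)$, replace $H_i$ by $H_i\,\dd\tau_i/\dd t$. The proofs of the upper bounds are unchanged, with durations measured in proper time.}
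\begin{align}\label{G}
G(t)=\sum_{i=1}^N\big[H_i+\lambda_i\,\mu_i\,\phi_t(\Lambda_i)\big].
\end{align}
This is the standard UDW prescription of~\cite{GRQO,dRPM}. The supports may overlap and need not be causally orderable. The propagator is constructed in appendix~\ref{app:prop}.

Choose $\tin$ before and $\tout$ after all the interactions, and write $V=V(\tout,\tin)$. The scattering operator is $S_\rA=e^{\ii H\tout}Ve^{-\ii H\tin}$, with $H=\sum_iH_i$.

Two numbers characterize each detector. The first is
\begin{align}\label{Omega}
\Omega_i=2\min\big\{\|H_i-H'\|:\ H'=H'^\dagger,\ [H',\mu_i]=0\big\}.
\end{align}
It is at most the width of the spectrum of $H_i$, and it vanishes exactly when $[H_i,\mu_i]=0$. For the two-level detector, with $H=\Omega\sigma_z/2$ and $\mu=\sigma_x$, it is the gap $\Omega$. The second is the light-crossing time
\begin{align}\label{ell}
\ell_i=\sup|\tau(\mathsf x)-\tau(\mathsf y)|,
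\end{align}
where $\mathsf x,\mathsf y$ range over spacelike separated points of $\supp\Lambda_i$.

Let $\cO_\rA=\bigcup_i\supp\Lambda_i$. We call two open regions $(\cO_\rC,\cO_\rB)$ a \emph{Sorkin pair} if they are spacelike separated and
\begin{align}\label{order}
\cO_\rC\cap\cJ^+(\cO_\rA)=\emptyset=\cO_\rB\cap\cJ^-(\cO_\rA).
\end{align}
Let $\mathfrak B$ be the von Neumann algebra generated by the Weyl operators $e^{\ii\phi(f)}$, $f\in C_c^\infty(\cO_\rB)$, and by an arbitrary ancilla held by B. Define $\mathfrak C$ in the same way. These algebras commute with each other and with the operators of the detectors in A.

The sender either applies a unitary $U\in\mathfrak C$ or does nothing. Then A interacts with the field, and the receiver measures an effect $(1+X)/2$, with $X=X^\dagger\in\mathfrak B$ and $\|X\|\le1$. Maximized over all initial states, the change in the receiver's probability is
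\begin{align}\label{sig}
\sig(X,U)=\tfrac12\big\|[S_\rA^\dagger XS_\rA,U]\big\|=\tfrac12\big\|[V^\dagger XV,U]\big\|.
\end{align}
The no-signalling condition of~\cite{dRPM} is $\sig=0$. We define
\begin{align}
\cS(\cO_\rC,\cO_\rB)=\sup_{X,U}\sig(X,U),
\end{align}
and we write $\cS_*$ for the supremum over all Sorkin pairs.

A choice between two unitaries is covered, because one of them can be absorbed into the initial state. Non-selective measurements by C are covered through the ancilla. We may also drop the requirement $X=X^\dagger$. Indeed, with one more ancilla qubit, $\sigma^+X+\sigma^-X^\dagger$ is a self-adjoint contraction with the same value of~\eqref{sig} as $X$.

\section{A speed limit on faster-than-light signalling}\label{sec:upper}

A detector is extended in space, so any surface that separates B from C may need a finite time to cross it. Our strategy is to suspend the internal dynamics of the detector during that time. The modified model is exactly non-signalling. It differs from the true one by a bounded operator that involves neither the field nor the coupling.

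A \emph{cut} is a Borel set $\cP$ with $\cJ^-(\cP)=\cP$. It \emph{separates} a Sorkin pair if $\cO_\rB\subset\cP$ and $\cO_\rC\cap\cP=\emptyset$. For instance, $\cJ^-(\cO_\rB)$ is a separating cut. Put $\Lambda_i^-=1_{\cP}\Lambda_i$ and $\Lambda_i^+=\Lambda_i-\Lambda_i^-$, and let
\begin{align}
a_i&=\inf\tau(\supp\Lambda_i\setminus\cP),\nn\\
b_i&=\sup\tau(\supp\Lambda_i\cap\cP).
\end{align}
If $a_i\ge b_i$, or if one of these sets is empty, replace both numbers by a single time in $[\tin,\tout]$ lying between them. In all cases $\Lambda_i^+$ vanishes before $a_i$ and $\Lambda_i^-$ vanishes after $b_i$. We call $I_i=[a_i,b_i]$ the \emph{window} of detector $i$.

The only geometric fact we need is
\begin{align}\label{geom}
&\mathsf x\notin\cP,\quad \mathsf y\in\cP,\quad \tau(\mathsf x)<\tau(\mathsf y)\nn\\
&\qquad\Longrightarrow\quad \mathsf x,\mathsf y\ \text{are spacelike separated}.
\end{align}
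Indeed, $\mathsf x\in\cJ^-(\mathsf y)$ would put $\mathsf x$ in $\cP$, and $\mathsf x\in\cJ^+(\mathsf y)$ is excluded by the order of the times. It follows that $|I_i|\le\ell_i$, so that
\begin{align}
\Theta:=\sum_i\Omega_i|I_i|\le\sum_i\Omega_i\ell_i .
\end{align}

Write $H_i=H_i'+\Delta_i$, where $H_i'$ attains the minimum in~\eqref{Omega}. The \emph{frozen} evolution $\bar V(t,s)$ is generated by
\begin{align}
\bar G(t)=G(t)-\Delta(t),\qquad \Delta(t)=\sum_i1_{I_i}(t)\,\Delta_i .
\end{align}
Note that $\int\|\Delta(t)\|\dd t\le\Theta/2$. We split $\bar G=G_-+G_+$, with
\begin{align}
G_-(t)&=\sum_i\big[1_{t<a_i}H_i+1_{I_i}(t)H_i'+\lambda_i\mu_i\phi_t(\Lambda_i^-)\big],\nn\\
G_+(t)&=\sum_i\big[1_{t>b_i}H_i+\lambda_i\mu_i\phi_t(\Lambda_i^+)\big].
\end{align}
Let $V_\pm(t,s)$ be the corresponding propagators.

\begin{lemma}\label{lem:fact}
For every cut and all $s\le t$,
\begin{align}
\bar V(t,s)=V_+(t,s)V_-(t,s).
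\end{align}
If the cut separates a Sorkin pair, then $\bar V(t,s)^\dagger X\bar V(t,s)$ commutes with $U$ for all $X\in\mathfrak B$ and $U\in\mathfrak C$.
\end{lemma}

\begin{proof}
We first show that $[G_+(r),G_-(t)]=0$ for $r<t$. The field factors commute by~\eqref{geom} and microcausality. Operators of different detectors commute. Suppose that detector $i$ occurs in both generators. Its presence in $G_+(r)$ requires $r\ge a_i$, and its presence in $G_-(t)$ requires $t\le b_i$. Hence $a_i\le r<t\le b_i$. It then occurs in $G_+(r)$ only through $\mu_i$, and in $G_-(t)$ only through $\mu_i$ and $H_i'$. These operators commute.

By the Dyson series, $V_+(t,s)$ therefore commutes with $G_-(t)$, and
\begin{align}
\ii\partial_t(V_+V_-)=G_+V_+V_-+V_+G_-V_-=\bar G\,V_+V_- .
\end{align}
Thus $\bar V^\dagger V_+V_-$ is constant, which proves the factorization.

Now let the cut separate a Sorkin pair. The set $\cO_\rA\setminus\cP$ misses $\cJ^-(\cO_\rB)$, which is contained in $\cP$. It misses $\cJ^+(\cO_\rB)$ by~\eqref{order}. So it is spacelike to $\cO_\rB$, and $[V_+,X]=0$ (see appendix~\ref{app:prop}). Similarly, $\cO_\rA\cap\cP$ is spacelike to $\cO_\rC$, and $[V_-,U]=0$. Hence $\bar V^\dagger X\bar V=V_-^\dagger XV_-$ is a product of operators that commute with $U$.
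\end{proof}

\begin{theorem}\label{thm:upper}
For all couplings, every Sorkin pair and every cut that separates it,
\begin{align}
\cS(\cO_\rC,\cO_\rB)\le\sin\min(\Theta,\pi/2).
\end{align}
In particular, $\cS_*\le\sin\min\big(\sum_i\Omega_i\ell_i,\pi/2\big)$.
\end{theorem}

\begin{proof}
The unitary $W(s)=\bar V(\tout,s)V(s,\tin)$ interpolates between $\bar V:=\bar V(\tout,\tin)$ and $V$, and
\begin{align}\label{interp}
W'(s)=-\ii\,\bar V(\tout,s)\,\Delta(s)\,V(s,\tin).
\end{align}
For any unit vector $\psi$, the curve $W(s)\psi$ on the unit sphere thus has length at most $\Theta/2$. Consequently
\begin{align}\label{angle}
\|V-\bar V\|\le\frac\Theta2,\qquad\arccos|\langle V\psi,\bar V\psi\rangle|\le\frac\Theta2 .
\end{align}

Let $X$ be self-adjoint and $E=(1+X)/2$. Define $\vartheta(\psi)\in[0,\pi/2]$ by $\sin^2\vartheta(\psi)=\langle\psi,E\psi\rangle$. The Cauchy-Schwarz inequality, applied to $E$ and to $1-E$, gives
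\begin{align}
|\langle\psi,\psi'\rangle|&\le|\langle\psi,E\psi'\rangle|+|\langle\psi,(1-E)\psi'\rangle|\nn\\
&\le\cos\big(\vartheta(\psi)-\vartheta(\psi')\big).
\end{align}
Hence $|\vartheta(V\psi)-\vartheta(\bar V\psi)|\le\Theta/2$, and the same holds with $U\psi$ in place of $\psi$. By Lemma~\ref{lem:fact}, $\vartheta(\bar V\psi)=\vartheta(\bar VU\psi)$. So $\vartheta_0=\vartheta(V\psi)$ and $\vartheta_1=\vartheta(VU\psi)$ differ by at most $\min(\Theta,\pi/2)$. The theorem follows from
\begin{align}
\sin^2\vartheta_1-\sin^2\vartheta_0=\sin(\vartheta_1+\vartheta_0)\sin(\vartheta_1-\vartheta_0).
\end{align}
\end{proof}

The bound does not grow with the duration of the interaction once that exceeds the light-crossing time. Detectors that the cut does not cross contribute nothing to it.

The same argument gives an approximate causal factorization for any cut. Let $V[\cdot]$ and $\bar V[\cdot]$ denote the two evolutions as functions of the smearings, with the windows held fixed. Lemma~\ref{lem:fact} applies to each of $\Lambda$, $\Lambda^+$, $\Lambda^-$ and $0$, and it shows that $\bar V[\Lambda]=\bar V[\Lambda^+]\bar V[0]^{-1}\bar V[\Lambda^-]$. Replacing these four operators by the true ones costs $\Theta/2$ each, by~\eqref{angle}. In the interaction picture the result is
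\begin{align}\label{additive}
\big\|S_\rA[\Lambda]-S_\rA[\Lambda^+]S_\rA[\Lambda^-]\big\|\le2\Theta .
\end{align}
If the cut passes between the detectors, then $\Theta=0$ and we recover the factorization of~\cite{dRPM}. In general, \eqref{additive} bounds the failure of the continuous additivity of~\cite{SPCB}.

\section{``Impossible measurements'' that saturate the bound}\label{sec:lower}

Theorem~\ref{thm:upper} ignores the coupling, whereas the signal is zero at $\lambda=0$. One might therefore expect the bound to be poor at weak coupling. We now show that it becomes exact there.

In this section spacetime is $(3+1)$-dimensional Minkowski space with inertial coordinates $(t,x,y,z)$. The field has mass $m\ge0$, and $|0\rangle$ is the vacuum. By an \emph{inertial detector} we mean one with $\tau=t$ and $\Lambda=\chi(t)F(\bm x)$, where:
\begin{itemize}
\item $\chi$ is smooth, positive on $(0,L)$ and zero elsewhere;
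\item $F\ge0$ is smooth and nonzero, with compact support of diameter $D$.
\end{itemize}
Its light-crossing time is $\ell=\min(D,L)$. We take the $x$ axis along a diameter, so that $\supp F$ extends from $x=0$ to $x=D$. With $\phi(t,F)=\int\dd^3x\,F(\bm x)\phi(t,\bm x)$, define
\begin{align}\label{eps}
\varepsilon=\lambda^2\ell^2(\max\chi)^2\,\langle0|\phi(0,F)^2|0\rangle .
\end{align}
If $\max\chi=1$ and $\int F=1$, then $\varepsilon\le c_F\lambda^2$, where $c_F$ depends on the shape of $F$ but not on its size. This follows by scaling for $m=0$, and a mass only lowers the variance.

\begin{theorem}\label{thm:lower}
Consider inertial detectors with $\lambda\neq0$.

(a) For one two-level detector, with $\theta=\min(\Omega\ell,\pi/2)$,
\begin{align}
(1-9\varepsilon)\sin\theta\le\cS_*\le\sin\theta .
\end{align}

(b) Take $N$ two-level detectors with gaps $\Omega_i$ and a common coupling $\lambda$, whose smearings are translates of one another along the $z$ axis. Then
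\begin{align}
\lim_{\lambda\to0}\cS_*=\sin\min\Big(\ell\sum_i\Omega_i,\frac\pi2\Big).
\end{align}

(c) For one detector with finitely many levels, $\cS_*=0$ if and only if $[H,\mu]=0$.
\end{theorem}

The upper bounds, and the ``if'' part of (c), are given by Theorem~\ref{thm:upper}. For the lower bounds, C sends a classical wave that enters the detector from one side, and B observes a wave that leaves it from the other. The smearing blurs both waves in time. Their profiles can be chosen to undo this blurring, without advancing the front of the first wave or delaying the tail of the second. Each party then acts on the detector at a single instant. The next lemma, proved in appendix~\ref{app:kicks}, states this precisely. In case (b), $\mu$ stands for $\sum_i\mu_i$.

\begin{lemma}\label{lem:kick}
Let $0<t_1<t_2<L$ with $t_2-t_1<D$, and put $R=V(t_2,t_1)$. There is a Sorkin pair with the following property. For all real $\alpha,\alpha'$ there are Weyl operators $U_n\in\mathfrak C$ and $X_n\in\mathfrak B$ such that
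\begin{align}\label{kick}
\liminf_{n\to\infty}\sig(X_n,U_n)\ge\tfrac12\big\|[R^\dagger e^{\ii\alpha'\mu}R,\,e^{\ii\alpha\mu}]\big\| .
\end{align}
\end{lemma}

Here $R$ is the fully interacting propagator, and $T=t_2-t_1$ can take any value in $(0,\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a) and (b), take $\alpha=\alpha'=\pi/2$. Then $e^{\ii\alpha\mu}$ equals $P=\sigma_x^{\otimes N}$ up to a phase. The operator $P$ exchanges, up to phases, the states
\begin{align}
\xi_\pm=\tfrac1{\sqrt2}\big(|{\uparrow\cdots\uparrow}\rangle\pm\ii\,|{\downarrow\cdots\downarrow}\rangle\big).
\end{align}
Let $p_\pm$ be the expectation of $R^\dagger PR$ in $\xi_\pm\otimes|0\rangle$. Lemma~\ref{lem:kick} gives
\begin{align}\label{ppm}
\cS_*\ge\tfrac12\|R^\dagger PR-PR^\dagger PRP\|\ge\tfrac12|p_+-p_-| .
\end{align}
If $R$ is replaced by $e^{-\ii HT}$, then $p_\pm=\mp\sin(T\sum_i\Omega_i)$. By Duhamel's formula, $R-e^{-\ii HT}$ is $O(\lambda)$ on these two vectors. Taking $\lambda\to0$ and then optimizing over $T<\ell$ proves (b).

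For $N=1$, we show in appendix~\ref{app:error} that
\begin{align}\label{err}
|p_\pm\pm\sin\Omega T|\le2\varepsilon\,\Omega T(1+\Omega T).
\end{align}
If $\Omega T\le\pi/2$, then $\Omega T\le\frac\pi2\sin\Omega T$. Since $\pi(1+\pi/2)<9$, we obtain
\begin{align}\label{qubit}
\tfrac12\big\|[R^\dagger\sigma_xR,\sigma_x]\big\|\ge(1-9\varepsilon)\sin\Omega T .
\end{align}
Letting $\Omega T$ increase to $\theta$ proves (a).

For (c), suppose that $[H,\mu]\ne0$. Then $\mu$ has eigenvalues $a\neq b$ whose spectral projections satisfy $\Pi_aH\Pi_b\ne0$. Choose $\alpha=\alpha'$ with $e^{\ii\alpha a}\neq e^{\ii\alpha b}$, and put $Q=e^{\ii\alpha\mu}$. Since $Q$ commutes with the interaction,
\begin{align}
R^\dagger QR=Q+\ii\int_{t_1}^{t_2}\!\dd t\,V(t,t_1)^\dagger[H,Q]V(t,t_1).
\end{align}
Therefore $T^{-1}[R^\dagger QR,Q]\to\ii[[H,Q],Q]$ strongly as $t_2\downarrow t_1$. The limit is nonzero, because
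\begin{align}
\Pi_a[[H,Q],Q]\Pi_b=(e^{\ii\alpha b}-e^{\ii\alpha a})^2\,\Pi_aH\Pi_b .
\end{align}
So the right side of~\eqref{kick} is positive for small $T$.
\end{proof}

Part (b) shows that neither the sine nor the sum over detectors in Theorem~\ref{thm:upper} can be improved. An array with $N\Omega\ell\ge\pi/2$ can relay a bit almost perfectly, although each of its members is small and weakly coupled. Part (c) excludes any cancellation of the signal at special values of the coupling.

It is essential in Theorem~\ref{thm:upper} that each detector couples through a single operator. Consider a qubit with $H=0$ and
\begin{align}\label{two}
G(t)=\lambda\chi(t)\big[\sigma_x\phi(t,F)+\sigma_z\phi(t,F_d)\big],
\end{align}
where $F_d$ is $F$ translated by $d>D+L$ along the $x$ axis. Appendix~\ref{app:kicks} shows that $\cS_*=1$ for every $\lambda\ne0$, however small $D$, $L$ and $d$ are. For the general currents admitted in~\cite{dRPM}, small size alone therefore gives no uniform protection.

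\section{Weakly coupled senders and receivers}\label{sec:weak}

The operations in Lemma~\ref{lem:kick} displace the field by amounts proportional to $1/\lambda$. Theorem~\ref{thm:lower} is thus consistent with the perturbative analysis of~\cite{dRPM}, in which all three parties are weakly coupled. We now give a non-perturbative form of that analysis.

We measure the strength of the two operations by
\begin{align}
\beta(t)&=\sum_i|\lambda_i|\,\|\mu_i\|\,\big\|[\phi_t(\Lambda_i),X]\big\|,\nn\\
\gamma(t)&=\sum_i|\lambda_i|\,\|\mu_i\|\,\big\|[\phi_t(\Lambda_i),U]\big\| .
\end{align}
The commutators are understood as quadratic forms, as in appendix~\ref{app:prop}.

\begin{theorem}\label{thm:weak}
In the setting of section~\ref{sec:model}, let $X\in\mathfrak B$ be a contraction and $U\in\mathfrak C$ a unitary, with $\beta$ and $\gamma$ integrable.

(a) For every separating cut,
\begin{align}\label{master}
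\sig(X,U)\le\sum_i\Omega_i\int_{I_i}\dd s\;w_\rB(s)\,w_\rC(s),
\end{align}
where
\begin{align}
w_\rB(s)&=\min\Big(1,\int_s^{\tout}\beta(t)\,\dd t\Big),\nn\\
w_\rC(s)&=\min\Big(1,\int_{\tin}^s\gamma(t)\,\dd t\Big).
\end{align}

(b) Even if the operators $H_i$ and $\mu_i$ in~\eqref{G} all act on one space and do not commute,
\begin{align}\label{general}
\sig(X,U)\le\iint_{t<t'}\dd t\,\dd t'\,\gamma(t)\beta(t').
\end{align}
\end{theorem}

\begin{proof}
Write $V_s=V(s,\tin)$. The estimate~\eqref{comm} of appendix~\ref{app:prop} gives $\|V_sUV_s^\dagger-U\|\le\int_{\tin}^s\gamma$. If a bounded operator $Y$ commutes with $U$, it follows that
\begin{align}\label{Ybound}
\|[V_s^\dagger YV_s,U]\|&=\|[Y,V_sUV_s^\dagger-U]\|\nn\\
&\le2\|Y\|\,w_\rC(s).
\end{align}
Here we also used the trivial bound $2\|Y\|$.

For (a), put $\bar X(s)=\bar V(\tout,s)^\dagger X\bar V(\tout,s)$. Differentiating $W^\dagger XW$ by means of~\eqref{interp} gives
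\begin{align}
V^\dagger XV=\bar V^\dagger X\bar V+\ii\sum_i\int_{I_i}\dd s\,V_s^\dagger[\Delta_i,\bar X(s)]V_s .
\end{align}
By Lemma~\ref{lem:fact}, $U$ commutes with the first term and with $\bar X(s)$. Hence it commutes with $Y=[\Delta_i,\bar X(s)]$.

Since $\|\Delta_i\|=\Omega_i/2$, we have $\|Y\|\le\Omega_i$. Moreover $Y=[\Delta_i,\bar X(s)-X]$, and $\|\bar X(s)-X\|\le\int_s^{\tout}\beta$ by~\eqref{comm}. Thus $\|Y\|\le\Omega_iw_\rB(s)$, and~\eqref{Ybound} gives~\eqref{master}.

For (b), use instead
\begin{align}
V^\dagger XV=X+\ii\int\dd s\,V_s^\dagger[G(s),X]V_s ,
\end{align}
where $\|[G(s),X]\|\le\beta(s)$. Conjugation by $e^{\ii\eta\phi_s(\Lambda_i)}$ multiplies each Weyl operator by a phase, so it preserves $\mathfrak B$. When the commutator $[\phi_s(\Lambda_i),X]$ is bounded, it is a weak limit of bounded difference quotients in $\eta$, and so it belongs to $\mathfrak B$. Therefore $Y=[G(s),X]$ commutes with $U$, and~\eqref{Ybound} gives~\eqref{general}.
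\end{proof}

Suppose now that A, B and C are single detectors, with B and C coupled inside $\cO_\rB$ and $\cO_\rC$. Let $M_\rB$ be an observable of detector B. The operator studied in~\cite{dRPM} is
\begin{align}
K=[S_\rB^\dagger M_\rB S_\rB,\ S_\rA S_\rC S_\rA^\dagger].
\end{align}
Normalize $M_\rB$ and the three monopole moments to unit norm. Then $\|K\|=2\sig(X,U)$, with $X=S_\rB^\dagger M_\rB S_\rB$ and $U=S_\rC$. For $\nu=\rB,\rC$ define
\begin{align}
e_\nu(t)=\int\dd s\,\big|[\phi_t(\Lambda_\rA),\phi_s(\Lambda_\nu)]\big| .
\end{align}
The commutator is a number, so $e_\nu$ depends only on the classical propagator and the smearings. Integrating the Heisenberg equation for $\phi_t(\Lambda_\rA)$ under the coupling to detector $\nu$ gives $\|[\phi_t(\Lambda_\rA),S_\nu]\|\le|\lambda_\nu|e_\nu(t)$. Hence $\gamma\le|\lambda_\rA\lambda_\rC|e_\rC$ and $\beta\le2|\lambda_\rA\lambda_\rB|e_\rB$. Extending the integral in~\eqref{master} to all $s$, we find
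\begin{align}\label{Kbound}
\|K\|\le{}&4\,\Omega_\rA\,\lambda_\rA^2|\lambda_\rB\lambda_\rC|\nn\\
&\times\iint_{t<t'}\dd t\,\dd t'\,(t'-t)\,e_\rC(t)\,e_\rB(t').
\end{align}
By~\eqref{geom}, only times with $t'-t\le\ell_\rA$ contribute.

The result of~\cite{dRPM} is that the Dyson coefficients of $K$ vanish through third order. Inequality~\eqref{Kbound} implies this. It also controls the sum of all higher orders, for all couplings and uniformly in the state.

Part (b) extends the fourth-order bound to a mediator with an arbitrary smooth current $J(\mathsf x)$ on a finite-dimensional space, since $\Lambda J$ can be expanded in a basis of Hermitian matrices. This includes detectors whose rest spaces differ from the $\Sigma_t$. What is lost is the small factor $\Omega_\rA(t'-t)$, in agreement with example~\eqref{two}.

Finally, the constant in~\eqref{master} is optimal. Take an inertial two-level detector and the operators of Lemma~\ref{lem:kick}, with $0<\alpha,\alpha'\le1$ and $\Omega T\le\pi/2$. By the construction in appendix~\ref{app:kicks}, $\gamma$ and $\beta$ concentrate at $t_1$ and $t_2$, with weights $\alpha$ and $\alpha'$. In the limit, the right side of~\eqref{master} is at most $\alpha\alpha'\Omega T$. By~\eqref{kick} and~\eqref{qubit}, the left side is at least
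\begin{align}
(1-9\varepsilon)\sin\alpha\,\sin\alpha'\,\sin\Omega T .
\end{align}
The ratio tends to one as $\alpha$, $\alpha'$, $\Omega T$ and $\lambda$ tend to zero.

\section{Conclusions}\label{sec:conclusions}

We have determined how much superluminal signalling a smeared UDW detector can mediate. The worst case is governed by the phase $\Omega\ell$ that its internal dynamics accumulates while light crosses it. For several detectors these phases add. The resulting bound holds at all couplings and in all states, and it is attained in the weak-coupling limit.

The two safeguards proposed in~\cite{dRPM} therefore act in different ways. For the standard monopole coupling, $\sum_i\Omega_i\ell_i\ll1$ protects the model against every sender and every receiver. Weak coupling of the mediator protects it only when the resources of the other parties are limited. For operations of finite strength the two suppressions multiply, as in~\eqref{Kbound}.

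Our results concern a free scalar field and finite-level detectors with compact smearings. Oscillator detectors and Gaussian smearings are not covered. Sharpness is proved for inertial detectors in Minkowski space, with the signal maximized over initial states. We have not determined the optimal signal when the field starts in the vacuum, nor the exact value of $\cS_*$ at strong coupling.

\appendix

\section{Propagators and locality}\label{app:prop}

Let $\mathcal N$ be the number operator, and let $\mathscr F$ be the dense subspace of vectors that lie in the domain of $r^{\mathcal N}$ for every $r>1$. Every generator $G(t)$ in this paper changes $\mathcal N$ by at most one. By~\eqref{L2}, it satisfies
\begin{align}
\|G(t)\psi\|\le g(t)\,\|(\mathcal N+1)^{1/2}\psi\|
\end{align}
with $g$ integrable on $[\tin,\tout]$. On a unit vector with at most $k$ quanta, the $n$th Dyson term has at most $k+n$ quanta, and its norm is at most
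\begin{align}
\frac{\|g\|_1^n}{n!}\sqrt{\frac{(k+n)!}{k!}}\le2^{k/2}\,\frac{(\sqrt2\,\|g\|_1)^n}{\sqrt{n!}} .
\end{align}
The series therefore converges on $\mathscr F$ in all the norms $\|r^{\mathcal N}\cdot\|$. Its sum preserves $\mathscr F$ and is absolutely continuous in both time arguments. It solves the forward and backward Schr\"odinger equations almost everywhere. Since $G(t)$ is symmetric, the sum extends to a strongly continuous unitary propagator. All our differentiations are performed on $\mathscr F$, and the integrated identities extend by continuity. Weyl operators preserve $\mathscr F$ by the same estimate.

For bounded $Y$, we regard $[G(t),Y]$ as the form $\langle G\psi,Y\psi'\rangle-\langle\psi,YG\psi'\rangle$ on $\mathscr F$. Its norm may be infinite. Differentiating $\langle V(t,s)\psi,YV(t,s)\psi'\rangle$ gives
\begin{align}\label{comm}
\|[V(t,s),Y]\|\le\int_s^t\dd r\,\|[G(r),Y]\| .
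\end{align}

Microcausality survives the sharp cutoff $1_\cP$. To see this, suppose that $\Lambda|_{\Sigma_t}$ and $\Lambda'|_{\Sigma_{t'}}$ vanish outside two bounded Borel sets that are pointwise spacelike separated. Approximate each function in $L^2$ by its restriction to a compact subset of its set. The causal relation is closed, so these compact sets have spacelike separated neighbourhoods, within which the functions can be smoothed. The smoothed fields commute. The commutator is continuous in $L^2$ by~\eqref{L2}, so $[\phi_t(\Lambda),\phi_{t'}(\Lambda')]=0$.

The same argument applies with a spacetime smeared field $\phi(f)$ in place of $\phi_{t'}(\Lambda')$. Thus, if $\Lambda$ vanishes outside a set spacelike to $\cO_\rB$, then $e^{\ii\eta\phi_t(\Lambda)}$ commutes with $\mathfrak B$. Differentiating in $\eta$ gives $[\phi_t(\Lambda),X]=0$ for $X\in\mathfrak B$, and~\eqref{comm} gives $[V_+,X]=0$. The proof of $[V_-,U]=0$ is identical.

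Lastly, apply~\eqref{comm} to the evolution of a detector B coupled inside $\cO_\rB$, with $Y$ in the commutant of $\mathfrak B$. The right side vanishes, so $S_\rB\in\mathfrak B$. Likewise $S_\rC\in\mathfrak C$, as used in section~\ref{sec:weak}.

\section{Proof of Lemma~\ref{lem:kick}}\label{app:kicks}

\emph{The regions.} Choose $c_\pm$ with $t_2-D<c_-<c_+<t_1$. For every smooth real $g$, the function
\begin{align}
\psi_g=e^{my}g(t-x)
\end{align}
solves the Klein-Gordon equation. The sender uses $g\in C_c^\infty(c_+,L)$, and the receiver uses $g\in C_c^\infty(-D,c_-)$.

Let $\zeta(\bm x)$ be a smooth cutoff of compact support, equal to one within distance $L+2$ of all the detectors. For the sender, multiply the Cauchy data of $\psi_g$ at $t=-1$ by $\zeta$. For the receiver, do the same at $t=L+1$. By finite propagation speed, the resulting solutions agree with $\psi_g$ on $\cO_\rA$. Their data are supported in the compact sets
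\begin{align}
&\{t=-1,\ \bm x\in\supp\zeta,\ t-x\ge c_+\},\nn\\
&\{t=L+1,\ \bm x\in\supp\zeta,\ t-x\le c_-\}.
\end{align}
Let $\cO_\rC$ and $\cO_\rB$ be small neighbourhoods of these sets. They satisfy~\eqref{order}. They are spacelike separated, because $\cO_\rB$ has larger $t$ but smaller $t-x$, and neither function decreases along a future-directed causal curve.

Each of these solutions $\psi$ is the displacement produced by a Weyl operator in the corresponding region:
\begin{align}
e^{-\ii\phi(f)}\phi(\mathsf x)e^{\ii\phi(f)}=\phi(\mathsf x)+\psi(\mathsf x).
\end{align}
Up to a sign, $f$ is the Klein-Gordon operator applied to $\rho\psi$, where $\rho(t)$ is a smooth step that rises in a short interval around the data surface~\cite{Dimock}.

\emph{The effect on the detectors.} Conjugation by such a Weyl operator adds a term $u(t)\mu$ to $G(t)$, where
\begin{align}\label{u}
u=\lambda\chi\cdot(F_1*g),\qquad F_1(x)=\int\dd y\,\dd z\,e^{my}F .
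\end{align}
The function $u$ is the same for all translates along $z$. Denote the resulting evolution by $V_u$. Duhamel's formula gives
\begin{align}\label{L1}
\|V_u-V_{u'}\|\le\|\mu\|\,\|u-u'\|_1 .
\end{align}
Let $U$ produce $u$ and let $X$ produce $v$. Then $V^\dagger XV=XV_v^\dagger V$. Since $[X,U]=0$, also $U^\dagger V^\dagger XVU=XV_{u+v}^\dagger V_u$. Therefore
\begin{align}\label{rect}
\sig(X,U)=\tfrac12\big\|V_{u+v}^\dagger V_u-V_v^\dagger V\big\| .
\end{align}
For a single two-level detector, these operators have $\gamma=|u|$ and $\beta=|v|$.

\emph{Undoing the smearing.} Titchmarsh's theorem~\cite{Titchmarsh} states the following. If $h,k\in L^1(0,r)$ and $h*k=0$ almost everywhere on $(0,r)$, then $h$ vanishes almost everywhere on $(0,r_1)$ and $k$ on $(0,r_2)$, for some $r_1,r_2\ge0$ with $r_1+r_2\ge r$.

Since $F\ge0$, the support of $F_1$ has extreme points $0$ and $D$. We claim that the functions $F_1*g$, with $g\in C_c^\infty(c_+,L)$, are dense in $L^2(c_+,L)$. Suppose that $h$ is orthogonal to all of them. Then
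\begin{align}
\int_{c_+}^L\dd t\,h(t)F_1(t-s)=0,\qquad c_+<s<L .
\end{align}
With $\tilde h(r)=h(L-r)$, this says that $\tilde h*F_1=0$ on $(0,L-c_+)$. The function $F_1$ vanishes on no interval $(0,r_2)$ with $r_2>0$, so $h=0$. This proves the claim.

Reflect time and replace $F_1(x)$ by $F_1(D-x)$. The same argument shows that the functions $F_1*g$, with $g\in C_c^\infty(-D,c_-)$, are dense in $L^2(0,c_-+D)$.

The sender's $u$ vanishes outside $(c_+,L)$, and the receiver's $v$ vanishes outside $(0,c_-+D)$. These intervals contain $t_1$ and $t_2$ respectively, and $\lambda\chi$ is nonzero near both times. Let $k_\eta\ge0$ be a smooth function of unit integral, supported in $(0,\eta)$. For small $\eta$, the pulses
\begin{align}
u_\eta(t)=\alpha k_\eta(t-t_1),\qquad v_\eta(t)=\alpha'k_\eta(t-t_2)
\end{align}
are therefore $L^1$ limits of functions~\eqref{u} available to the sender and the receiver, respectively.

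\emph{The limit.} On $[t_1,t_1+\eta]$, compare the evolution generated by $G+u_\eta\mu$ with that generated by $u_\eta\mu$ alone. By Duhamel's formula they differ by $O(\eta)$ on each vector of $\mathscr F$. So the former converges strongly to $e^{-\ii\alpha\mu}$. In the same way, the second pulse gives $e^{-\ii\alpha'\mu}$. With $Z=V(t_1,\tin)$, we obtain the strong limits
\begin{align}
V_{v_\eta}^\dagger V&\to Z^\dagger R^\dagger e^{\ii\alpha'\mu}RZ,\nn\\
V_{u_\eta+v_\eta}^\dagger V_{u_\eta}&\to Z^\dagger e^{\ii\alpha\mu}R^\dagger e^{\ii\alpha'\mu}Re^{-\ii\alpha\mu}Z .
\end{align}
Choose $U_n$ and $X_n$ that produce $u_{1/n}$ and $v_{1/n}$ to within $1/n$ in $L^1$. The norm is lower semicontinuous under strong convergence, so~\eqref{L1} and~\eqref{rect} give~\eqref{kick}. \hfill$\square$

\emph{The model~\eqref{two}.} Choose instead $L-d<c_-<c_+<-D$. Take $g\in C_c^\infty(c_+,L)$ for the sender and $g\in C_c^\infty(-d-D,c_-)$ for the receiver. On the support of the $\sigma_x$ coupling we have $t-x\ge-D$, and on that of the $\sigma_z$ coupling we have $t-x\le L-d$. So the sender drives only $\sigma_x$ and the receiver only $\sigma_z$. By the density argument, each can place a pulse at any time in $(0,L)$. The same limit, with $\alpha=\alpha'=\pi/2$, gives
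\begin{align}
\cS_*\ge\tfrac12\|[R^\dagger\sigma_zR,\sigma_x]\| .
\end{align}
As $t_2\downarrow t_1$, $R$ tends strongly to the identity. Hence $\cS_*=1$.

\section{Proof of the estimate~\eqref{err}}\label{app:error}

Put $\Phi_t=\int_{t_1}^t\dd s\,\chi(s)\phi(s,F)$. The vacuum is stationary, so the triangle inequality gives $\lambda^2\langle0|\Phi_t^2|0\rangle\le\varepsilon$ for $t\in[t_1,t_2]$.

For $H=0$, the generators at different times have a numerical commutator, because $\sigma_x^2=1$. The propagator from $t_1$ is then $R_0(t)=e^{-\ii\lambda\sigma_x\Phi_t}$, up to a phase. It commutes with $\sigma_x$. Hence $R^\dagger\sigma_xR=\tilde R^\dagger\sigma_x\tilde R$, where $\tilde R=\tilde R(t_2,t_1)$ is generated by
\begin{align}
R_0^\dagger HR_0=H+Y(t),\quad Y(t)=H\big(e^{-2\ii\lambda\sigma_x\Phi_t}-1\big).
\end{align}
Here we used that $H$ anticommutes with $\sigma_x$.

Let $\psi$ and $\psi'$ be unit vectors of the form $\xi\otimes|0\rangle$. Free evolution and $\sigma_x$ preserve this form. We have $|e^{\ii x}-1|\le|x|$, and the vacuum expectation of $e^{-2\ii\lambda\sigma_x\Phi_t}$ is $e^{-2\lambda^2\langle\Phi_t^2\rangle}$. It follows that
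\begin{align}
\|Y(t)\psi\|\le\Omega\sqrt\varepsilon,\qquad|\langle\psi',Y(t)\psi\rangle|\le\Omega\varepsilon .
\end{align}
By Duhamel's formula, $\delta=(\tilde R-e^{-\ii HT})\psi$ is given by
\begin{align}
\delta=-\ii\int_{t_1}^{t_2}\dd t\,\tilde R(t_2,t)\,Y(t)\,e^{-\ii H(t-t_1)}\psi ,
\end{align}
so $\|\delta\|\le\Omega T\sqrt\varepsilon$. The same estimate backwards in time shows that $\tilde R(t_2,t)^\dagger\psi'$ lies within $\Omega(t_2-t)\sqrt\varepsilon$ of $e^{\ii H(t_2-t)}\psi'$. Therefore
\begin{align}
|\langle\psi',\delta\rangle|&\le\int_{t_1}^{t_2}\dd t\,\big[\Omega\varepsilon+\Omega^2(t_2-t)\varepsilon\big]\nn\\
&=\varepsilon\big[\Omega T+\tfrac12(\Omega T)^2\big].
\end{align}
Take $\psi=\xi_\pm\otimes|0\rangle$ and $\psi'=\sigma_xe^{-\ii HT}\psi$. Then $p_\pm$ differs from its free value $\mp\sin\Omega T$ by at most
\begin{align}
2|\langle\psi',\delta\rangle|+\|\delta\|^2\le2\varepsilon\,\Omega T(1+\Omega T),
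\end{align}
which is~\eqref{err}. \hfill$\square$

\end{document}
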